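\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{corol}{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rema}{Remark}
\numberwithin{equation}{section}
\newcommand{\cc}{\mathbb C}
\newcommand{\rr}{\mathbb R}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{Reflection Principle and Boundary Structure\\ for Arbitrary $J$-Complex Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $W$ be a real analytic totally real submanifold of a real analytic almost complex manifold. We prove that every $J$-complex curve in the complement of $W$ continues across $W$. Nothing is assumed about its area, topology or boundary behaviour. This extends the Reflection Principle of Ivashkovich and Sukhov from discs to all curves and answers their question. Near each point of $W$ the curve turns out to be a finite union of analytic half-discs and punctured discs. Examples show that this finiteness fails for smooth data, and that the domain of continuation must depend on the curve.\footnote{Key-words: almost complex structure, totally real manifold, $J$-complex curve, reflection principle.}
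\end{abstract}

\section{Introduction}

\subsection{Reflection Principle}

Let $(X,J)$ be an almost complex manifold of complex dimension $n$. A \emph{$J$-complex curve} in an open set $U\subset X$ is the image of a proper $J$-holomorphic map $u:S\to U$ which is non-constant on every component of $S$. Here $S$ is a Riemann surface without boundary. It may be empty, or have infinitely many components, handles and ends.

\begin{thm}[Reflection Principle]\label{T1}
Let $(X,J)$ be real analytic, and let $W\subset X$ be a closed real analytic $J$-totally real submanifold of any dimension. For every $J$-complex curve $C$ in $X\setminus W$ there are a neighborhood $V$ of $W$ and a $J$-complex curve $C^-$ in $V\setminus W$ such that $\overline{C\cup C^-}\cap V$ is a $J$-complex curve in $V$.
\end{thm}

For integrable $J$ this is Alexander's theorem \cite{A}, which followed work of Shiffman \cite{Sh}. In that case $C^-$ comes from an antiholomorphic involution, and a general $J$ has none. Ivashkovich and Sukhov \cite[Theorem 1]{IS} proved that, for real analytic $J$ and $W$, a $J$-holomorphic \emph{disc} which maps a boundary arc continuously into $W$ extends across that arc. They asked whether Theorem \ref{T1} is true \cite[\S7, Question 1 of the arXiv version]{IS}. To our knowledge, theirs was the strongest continuation result available for non-integrable $J$. We do not use it, and we recover it in Remark \ref{R1}.

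\subsection{Boundary Structure}

The difficulty in passing from discs to curves is that handles and boundary components might accumulate at a point of $W$. The next theorem excludes this. We write $\Delta_r=\{|\zeta|<r\}$, $\Delta_r^*=\Delta_r\setminus\{0\}$, $\Delta=\Delta_1$ and $\Delta^+=\Delta\cap\{\im\zeta>0\}$.

\begin{thm}[Boundary Structure]\label{T2}
Under the assumptions of Theorem \ref{T1}, let $p\in\overline C\cap W$. There are finitely many real analytic $J$-holomorphic maps $F_j:\overline\Delta\to X$ with $F_j^{-1}(p)=\{0\}$ such that $C=\bigcup_jF_j(D_j)$ near $p$, where for each $j$
\begin{itemize}
\item[(i)] either $F_j^{-1}(W)=\{0\}$ and $D_j=\Delta^*$;
\item[(ii)] or $F_j^{-1}(W)=[-1,1]$ and $D_j=\Delta^+$.
\end{itemize}
\end{thm}

\begin{corol}\label{C1}
If $\overline C$ is compact, then the normalization of $C$ is obtained from a compact Riemann surface with boundary by deleting the boundary and finitely many points.
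\end{corol}

\begin{corol}\label{C2}
If $\overline C\cap W$ contains no arc, then $\overline C$ is a $J$-complex curve in $X$.
\end{corol}

The corresponding interior statement is the regularity of $J$-holomorphic integral cycles. It is due, in increasing generality, to Taubes \cite{T}, Rivi\`ere and Tian \cite{RT}, and De Lellis, Spadaro and Spolaor \cite{DSS}. Recently Zhang \cite{Z} bounded the genus of closed simple curves by their area. These results hold for smooth $J$. Theorem \ref{T2} does not, as we now state.

\subsection{Sharpness}

\begin{thm}[Sharpness]\label{T3}
\begin{itemize}
\item[(i)] There are a $\mathcal C^\infty$ totally real surface $W\subset\cc^2$ and a connected complex curve $C$ in $\cc^2\setminus W$ with infinitely many boundary components accumulating at a point of $W$. This curve does not continue to any neighborhood of that point.
\item[(ii)] There is a real analytic structure $J$ on $\cc^3$, with $\rr^3$ totally real, such that for every neighborhood $V$ of $0$ some $J$-complex curve in $\cc^3\setminus\rr^3$ does not continue to $V$.
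\end{itemize}
\end{thm}

Straightening $W$ in (i) gives an example with analytic $W$ and smooth $J$. So neither analyticity assumption can be replaced by smoothness. Part (ii) shows that $V$ has to depend on $C$, which is not so for integrable $J$.

\subsection{Proofs}

We attach to $C$ finitely many formal discs and prove that they converge. Approximating a singular curve by smooth ones to higher and higher order is an idea familiar from the center manifolds of Almgren and Chang, see \cite{Cg,DSS}. Here the approximating discs are exact solutions of a Cauchy problem on $W$. The curve is reflected only in coordinates adapted to such a disc. In these coordinates the error made by reflecting is proportional to the distance from the disc. The plan is as follows.

\smallskip\noindent 1. In \S2 we prove that $C$ has locally finite area and lies in a cone around a coordinate axis.

\smallskip\noindent 2. In \S3 we construct the discs and the adapted coordinates. As in \cite[\S5]{IS} and \cite{Ve}, we work on the bidisc.

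\smallskip\noindent 3. In \S4 we split $C$ into finitely many pieces, each infinitely tangent to a formal disc. The tool is the classical one of symmetric functions along the fibres of a projection.

\smallskip\noindent 4. In \S5, the main step, we prove convergence. A Carleman-type estimate with constants independent of the order of contact allows us to double that order with a summable loss of radius.

\smallskip\noindent 5. In \S6 we deduce Theorems \ref{T1} and \ref{T2}. The examples are in \S7, and \S8 lists some open questions.

\section{Preliminaries}

\subsection{Local properties and coordinates}\label{local}

We use two standard facts, see \cite{MW} and \cite[Appendix E]{MS}. First, a non-constant $J$-holomorphic germ factors as $G\circ h$, where $h$ is holomorphic and $G$ is an injective $J$-holomorphic germ, immersed off its center. Second, two injective germs through one point either differ by a holomorphic reparametrization or meet only at that point. Consequently curves have normalizations, being a curve is a local property, and the following holds.
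\begin{itemize}
\item[(U)] If $C$ is a $J$-complex curve in $U$ and $F:D\to U$ is a $J$-holomorphic map of a connected Riemann surface, then $F^{-1}(C)$ is discrete or equal to $D$.
\end{itemize}

For $n=1$ Theorems \ref{T1} and \ref{T2} are obvious, so let $n\ge2$. Until the end of \S\ref{pfT2} we fix a parametrization $u:S\to X\setminus W$ of $C$ and a point $p\in\overline C\cap W$. Choose real analytic coordinates $x+iy\in\cc^n$ in which $p=0$, $J(0)=J_{st}$, and $W$ is a linear subspace of $\rr^n$. The equation of $J$-holomorphic maps becomes
\begin{equation}\label{CR}
u_{\bar\zeta}=A(u,\bar u)\,\bar u_{\bar\zeta},
\end{equation}
where the matrix $A$ is holomorphic near $0\in\cc^{2n}$ and $A(0,0)=0$.

For a map $f$ of a Riemann surface into $\cc^k$ put
\[
|df|^2=|\partial f|^2+|\dbar f|^2,\qquad
\omega(f)=\tfrac i2\textstyle\sum_j df_j\wedge d\bar f_j=|\partial f|^2-|\dbar f|^2 .
\]
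Quadratic expressions in differentials are integrated as conformally invariant densities. We write $a\lesssim b$ for $a\le Kb$ with a constant $K$, and $a\asymp b$ for $a\lesssim b\lesssim a$. Thus $|\dbar u|\lesssim|u||du|$. For scalar functions, $|df\wedge dg|\lesssim|df||\dbar g|+|\dbar f||dg|$.

\subsection{Cycles}

Let $f:\Sigma\to\Omega\subset\cc^n$ be a smooth map of a Riemann surface into an open set. We assume that $f$ is non-constant on every open set and that $\int_{f^{-1}(Q)}|df|^2<\infty$ for all compact $Q\subset\Omega$.

The \emph{cluster set} of $f$ consists of the limits in $\Omega$ of $f$ along sequences that leave every compact subset of $\Sigma$. We call $f$ a \emph{cycle} if $\int f^*d\alpha=0$ for every smooth $1$-form $\alpha$ with compact support in $\Omega$. Then $f_*[\Sigma]$ is a closed locally integral current. A map with empty cluster set is a cycle.

The \emph{double} of $f$ is the map equal to $f$ on $\Sigma$ and to $\bar f$ on a disjoint copy of $\Sigma$ with the conjugate complex structure. The quantities $|\partial f|$ and $|\dbar f|$ are the same on both copies.

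\begin{lem}\label{double}
If $\Omega$ is invariant under conjugation and the cluster set of $f$ lies in $\rr^n$, then the double of $f$ is a cycle.
\end{lem}

\begin{proof}
The integral of $d\alpha$ over the double equals $\int_\Sigma f^*d\alpha'$, where $\alpha'$ is $\alpha$ minus its pull-back by conjugation. The restriction of $\alpha'$ to $\rr^n$ vanishes. Subtract $d(\sum a_jy_j)$, where $a_j$ is the coefficient of $dy_j$ in $\alpha'$. We may thus assume that the coefficients of $\alpha'$ are $O(|y|)$.

Let $\theta$ be smooth, zero near $0$ and equal to $1$ on $[1,\infty)$. The form $f^*(\theta(|y|/\delta)\alpha')$ has compact support. Hence $|\int\theta(|y|/\delta)f^*d\alpha'|$ is at most a constant times the integral of $|df|^2$ over the preimage of $\operatorname{supp}\alpha'\cap\{0<|y|\le\delta\}$. This tends to $0$ with $\delta$. Finally, almost everywhere on $f^{-1}(\rr^n)$ we have $f^*dy=0$, and so $f^*d\alpha'=0$.
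\end{proof}

Let $f$ be a cycle, and let $g$ and $\chi$ be pull-backs of smooth functions on $\Omega$, with $\chi$ compactly supported. Then $\int\omega(\chi g)=0$. This gives Caccioppoli's inequality
\begin{equation}\label{cacc}
\int\chi^2|dg|^2\lesssim\int\chi^2|\dbar g|^2+\int|g|^2|d\chi|^2 .
\end{equation}

\begin{lem}\label{lower}
Let $f$ be a cycle with $|\dbar f|\le\frac12|\partial f|$. If $B\subset\Omega$ is a ball of radius $s$ centered on the image of $f$, then $\int_{f^{-1}(B)}|df|^2\ge c(n)s^2$, with $c(n)>0$.
\end{lem}

\begin{proof}
Let $a(t)>0$ be the same integral for the concentric ball of radius $t$. For almost every $t$, the restriction of $f_*[\Sigma]$ to that ball has as its boundary an integral cycle of mass $\lesssim a'(t)$. By the isoperimetric inequality \cite[4.2.10]{Fe}, this cycle bounds a current of mass $\lesssim a'(t)^2$. The standard K\"ahler form is exact, and $|df|^2\le2\omega(f)$. Hence $a(t)\lesssim a'(t)^2$, and we integrate.
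\end{proof}

\subsection{Area and tangent cones}

The next argument is modelled on those for integrable $J$, compare \cite{Ch,Si}.

\begin{lem}\label{area}
For a small ball $B$ centered at $0$ we have $\int_{u^{-1}(B)}|du|^2<\infty$.
\end{lem}

\begin{proof}
The function $|y|^2$ is strictly $J$-plurisubharmonic near the closure of $U=\{|x|<3a,\ |y|<3a\}$ if $a$ is small. Take a smooth function $g(x)\ge0$ vanishing exactly for $|x|\le a$, so small in $\mathcal C^2$ that $h=|y|^2-g(x)$ has the same property. Let $\chi\ge0$ have compact support in $U$ and equal $1$ for $|x|,|y|\le2a$. For $\delta>0$ the function $\max(h-\delta,0)\circ u$ is subharmonic. Its support meets that of $\chi\circ u$ in a compact set. Therefore
\[
\int_{\{|x|\le a,\ \delta<|y|^2\le a^2\}}|du|^2\lesssim\int\max(h-\delta,0)\,dd^c(\chi\circ u).
\]
The right side is bounded independently of $\delta$, because $\{h\ge0\}\cap\operatorname{supp}d\chi$ is compact and disjoint from $\rr^n$. On $u^{-1}(\rr^n)$ we have $|\partial u|=|\dbar u|$ almost everywhere, so $du=0$ almost everywhere there.
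\end{proof}

\begin{lem}\label{cone}
For small $s$ we have $\int_{|u|<s}|du|^2\le K_0s^2$. After a real linear change of coordinates, $u=(z,u')\in\cc\times\cc^{n-1}$ satisfies $|u'|\le|z|$ in a ball around $0$.
\end{lem}

\begin{proof}
In this proof $u$ denotes the double, which is a cycle by Lemmas \ref{double} and \ref{area}. Put $\Theta(s)=s^{-2}\int_{|u|<s}\omega(u)$. Stokes' theorem gives the Lelong--Jensen formula
\[
\Theta(s)-\Theta(s')=\int_{s'\le|u|<s}u^*\big(\tfrac i2\partial\dbar\log|\cdot|^2\big).
\]
The form in brackets is non-negative of type $(1,1)$. So the integrand is at least $-K|u|^{-2}|\dbar u|^2\ge-K'|du|^2$. Thus $\Theta(s)+K'\int_{|u|<s}|du|^2$ increases with $s$. It follows that $\Theta$ is bounded and has a limit at $0$. This proves the first claim.

By the compactness theorem \cite[4.2.17]{Fe}, for any $s_k\to0$ a subsequence of the currents of $u/s_k$ converges to a closed locally integral current $Z$. It is positive of bidimension $(1,1)$, hence a positive holomorphic chain by King's theorem \cite{K}. The ratio $\Theta$ of $Z$ is constant, so $Z$ is a finite sum of complex lines through $0$. By Lemma \ref{lower} the images converge locally to the support of $Z$.

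Fix such $s_k$ and $Z$. Some real linear form $z$ vanishes identically on none of the lines. After shrinking the other coordinates, $Z$ lies in $\{|u'|\le\frac12|z|\}$. Suppose that $|u'|>|z|$ at points arbitrarily close to $0$. Let $s_k'\le s_k$ be the largest value of $|u|$ at which the closure of the image meets $\{|u'|\ge|z|\}$. Then $s_k'/s_k\to0$. A limit $Z'$ of the currents of $u/s_k'$ lies in $\{|u'|\le|z|\}$ and contains a line on which $|u'|=|z|$.

For a holomorphic polynomial $g$ consider the dilation invariant form $\alpha=g(u'/z)\,dz/z$. On $\{s_k'\le|u|\le s_k\}$ we have
\[
|u^*d\alpha|\lesssim|u|^{-2}|du||\dbar u|\lesssim|u|^{-1}|du|^2,
\]
and the integral of the right side is $O(s_k)$. Let $\chi$ be smooth, equal to $0$ near $[0,1]$ and to $1$ near $[2,\infty)$. Apply Stokes' theorem to $(\chi(|u|/s_k')-\chi(2|u|/s_k))\alpha$ and let $k\to\infty$. We find that the sum of the values of $g$ at the slopes $u'/z$ of the lines, counted with multiplicity, is the same for $Z$ and $Z'$. As $g$ is arbitrary, $Z=Z'$. This is a contradiction.
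\end{proof}

We keep these coordinates from now on.

\section{Discs with Prescribed Cauchy Data}

\subsection{The Cauchy problem}

For a holomorphic map $P$ on $\Delta_r$, let $P^*(\zeta)$ be the maximum of $|P|$ on the union of the segments $[0,\zeta]$ and $[0,\bar\zeta]$.

\begin{lem}\label{CK}
There are $r_0,K>0$ with the following property. Let $r\le r_0$, and let $\phi:\Delta_r\to\cc^n$ be holomorphic with $\phi(0)=0$ and $|\phi'|\le3$. Then there is a unique real analytic $J$-holomorphic map $F_\phi$ on $\Delta_r$ which equals $\phi$ on $(-r,r)$. Moreover
\begin{equation}\label{CK1}
|dF_\phi(\zeta)-d\phi(\zeta)|\le K|\zeta|\max_{|\xi|\le|\zeta|}|\phi'(\xi)|.
\end{equation}
If $\phi+P$ satisfies the same assumptions, then
\begin{equation}\label{CK2}
|F_{\phi+P}(\zeta)-F_\phi(\zeta)-P(\zeta)|\le K|\zeta|P^*(\zeta).
\end{equation}
\end{lem}

\begin{proof}
Uniqueness holds because the equation and the data determine the Taylor series at $0$. Put $B(a,b)=\overline{A(\bar b,\bar a)}$. We look for a holomorphic map $Y=(Y_1,Y_2)$ on $\Delta_r^2$ satisfying
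\begin{align*}
Y_1(\zeta,\xi)&=\phi(\zeta)+\int_\zeta^\xi\big(A(Y)\,\partial_\xi Y_2\big)(\zeta,\tau)\,d\tau,\\
Y_2(\zeta,\xi)&=\overline{\phi(\bar\xi)}+\int_\xi^\zeta\big(B(Y)\,\partial_\zeta Y_1\big)(\tau,\xi)\,d\tau .
\end{align*}
We work in the Banach space of maps with $Y(0,0)=0$ and finite norm $\|Y\|=\sup(|Y_\zeta|+|Y_\xi|+r|Y_{\zeta\xi}|)$. Note that $|Y|\le r\|Y\|$.

Let $h$ be the first integrand and $H$ its integral. On the ball $\|Y\|\le12$ we have $|h|+r|h_\zeta|\lesssim r\|Y\|^2$. Also
\[
H_\xi=h,\qquad H_{\zeta\xi}=h_\zeta,\qquad H_\zeta=-h(\zeta,\zeta)+\int_\zeta^\xi h_\zeta\,d\tau .
\]
So $\|H\|\lesssim r\|Y\|^2$. The same computation for differences shows that $Y\mapsto H$ has Lipschitz constant $O(r)$. The second integral is symmetric to the first. For small $r$ the contraction principle gives a unique solution in the ball, and $\|Y\|\lesssim\sup|\phi'|$. By uniqueness, $Y_2(\zeta,\xi)=\overline{Y_1(\bar\xi,\bar\zeta)}$. Hence $F_\phi(\zeta)=Y_1(\zeta,\bar\zeta)$ solves \eqref{CR} with the required data. The bound on $H$, applied with $r$ decreasing to $|\zeta|$, gives \eqref{CK1}.

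Let $Y+D$ be the solution for $\phi+P$. The first integrand changes by
\[
\partial_\xi\big(A(Y+D)D_2\big)+O(|D|),
\]
and the second changes in the same way. Fix $\zeta_0$ and put $L=[0,\zeta_0]\cup[0,\bar\zeta_0]$ and $M=\max_{L\times L}|D|$. On $L\times L$ we have $A(Y+D)=O(|\zeta_0|)$. Integrating along paths in $L$, we obtain there
\[
|D_1-P(\zeta)|+|D_2-\overline{P(\bar\xi)}|\lesssim|\zeta_0|M .
\]
So $M\lesssim P^*(\zeta_0)$ if $r_0$ is small, and \eqref{CK2} follows.
\end{proof}

\subsection{Coordinates along a disc}

Fix an integer $m\ge1$ and a sign $e=\pm1$. A holomorphic map $\phi=(e\zeta^m,\psi(\zeta))$ is \emph{admissible on $\Delta_r$} if $\psi(0)=0$ and $|\psi'|\le2m|\zeta|^{m-1}$ there. It is \emph{real} if its Taylor coefficients are real. For small $r$, Lemma \ref{CK} applies to admissible maps.

We identify $\cc^{n-1}$ with $0\times\cc^{n-1}$. On $H_r=\{0<|\zeta|<r,\ |w|<5|\zeta|^m\}\subset\cc\times\cc^{n-1}$ define
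\[
\Psi_\phi(\zeta,w)=F_\phi(\zeta)+\re w+J(F_\phi(\zeta))\im w .
\]
By \eqref{CK1}, the difference between $\Psi_\phi$ and $(e\zeta^m,\psi(\zeta)+w)$ is $O(|\zeta|^{m+1})$, and its first derivatives are $O(|\zeta|^m)$. So we can write $\Psi_\phi=(et^m,u')$ with $t=\zeta+O(|\zeta|^2)$. Put $\Phi_\phi(\zeta,w)=(t,u')$.

\begin{lem}\label{chart}
Let $\phi$ be admissible on $\Delta_r$, with $r$ small. The bound on $r$ and all constants below depend only on $J$ and $m$.
\begin{itemize}
\item[(i)] $\Phi_\phi$ is a diffeomorphism of $H_r$ onto an open set containing $\{0<|t|<r/2,\ |u'|\le|t|^m\}$. We call $\Phi_\phi^{-1}$ the \emph{$\phi$-coordinates}. If $|u'|\le|t|^m$, then $|w|\le4|\zeta|^m$.
\item[(ii)] If $\phi$ is real, then $\Phi_\phi$ and $\Phi_\phi^{-1}$ send real points to real points.
\item[(iii)] Let $\phi+P$, with $P$ valued in $\cc^{n-1}$, be admissible on $\Delta_\rho$, $\rho\le r$. Suppose that a point with $|u'|\le|t|^m$ has $(\phi+P)$-coordinates $(\zeta,w)$, and that $|\zeta|+K|\zeta|^{2-m}P^*(\zeta)<r$. Then it has $\phi$-coordinates $(\zeta_0,w_0)$, and
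\[
|\zeta|^{m-1}|\zeta_0-\zeta|+|w_0-w-P(\zeta)|\le K|\zeta|P^*(\zeta).
\]
\item[(iv)] If $u=\Psi_\phi(\zeta,w)$ is a $J$-holomorphic map of a Riemann surface, then $\Lambda:=|\zeta|^{m-1}|d\zeta|+|dw|\asymp|du|$, and
\begin{equation}\label{key}
|\zeta|^{m-1}|\dbar\zeta|+|\dbar w|\lesssim|w|\,\Lambda .
\end{equation}
\end{itemize}
\end{lem}

\begin{proof}
Where $|\zeta|\asymp s$, divide the first variable by $s$ and the second by $s^m$, in both source and target. Then $\Phi_\phi$ becomes an $O(s)$ perturbation, in $\mathcal C^1$, of the uniformly bi-Lipschitz model $(\zeta,\psi(\zeta)+w)$. The $\zeta$-components of two points with the same image differ by $O(s^2)$. So (i) follows from the quantitative inverse function theorem.

For real $\phi$, the map $\Phi_\phi$ agrees with the model at real points. Suppose that $\Phi_\phi(\zeta,w)$ is real. Then $\im\zeta=O(s^2)$. In the scaled variables, join $(\re\zeta,\re w)$ to $(\zeta,w)$ by a segment. Along it the model acquires an imaginary part of size $\asymp|\im(\zeta,w)|$, while the perturbation changes by $O(s)|\im(\zeta,w)|$. Hence $(\zeta,w)$ is real, which proves (ii).

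By \eqref{CK2} and the definition of $\Psi$,
\[
\Psi_{\phi+P}(\zeta,w)=\Psi_\phi(\zeta,w+P(\zeta))+O(|\zeta|P^*(\zeta)).
\]
Here $w+P(\zeta)=u'-\psi(\zeta)+O(|\zeta|^{m+1})$ has norm at most $4|\zeta|^m$. The inverse function theorem gives (iii).

The comparison $\Lambda\asymp|du|$ follows from the estimates for $d\Psi_\phi$. The map $L=d\Psi_\phi(\zeta,0)$ is complex linear from $J_{st}$ to $J(F_\phi(\zeta))$, and $|L(a,b)|\asymp|\zeta|^{m-1}|a|+|b|$. Furthermore
\[
du=L(d\zeta,dw)+O(|w|\Lambda),\qquad J(u)=J(F_\phi(\zeta))+O(|w|).
\]
Substituting this in the equation $du\circ i=J(u)\circ du$ gives \eqref{key}.
\end{proof}

\section{Formal Branches}

\subsection{Pieces}

For small $r$, let $S(r)$ be the part of $S$ which is mapped into the ball of Lemma \ref{cone} and on which $|z|<r$. On it $0<|u|\le2|z|$.

\begin{defi}
A \emph{piece of index $m$} is an open and closed subset $\Sigma\subset S(r^m)$ with $0\in\overline{u(\Sigma)}$, together with a sign $e$ and a continuous function $t$ such that $z=et^m$. We require the cluster set of $(t,u'):\Sigma\to\Delta_r^*\times\cc^{n-1}$ to lie in $\rr^n$. The piece is \emph{attached} if this cluster set accumulates at $0$, and \emph{free} otherwise.
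\end{defi}

We allow ourselves to decrease $r$. In particular, we assume that the cluster set of a free piece is empty. The set $S(r)$ with $t=z$ is a piece of index $1$.

Let $\phi$ be admissible on a small disc $\Delta_\rho$, for the $m$ and $e$ of the piece. \emph{If the piece is attached, we consider only real $\phi$.} The $\phi$-coordinates define a map $f=(\zeta,w)$ from an open subset of $\Sigma$ to $\Delta_\rho^*\times\cc^{n-1}$. By Lemma \ref{chart} its cluster set is real for an attached piece and empty for a free one. In the attached case we replace $f$ by its double. In both cases $f$ is now a cycle, with $|w|\le4|\zeta|^m$. It satisfies \eqref{key} and, by Lemma \ref{cone},
\begin{equation}\label{energy}
\int_{|\zeta|<s}\Lambda^2\lesssim s^{2m}.
\end{equation}
Since $w$ is bounded, cut-off functions depending only on $\zeta$ may be used in Stokes' theorem and in \eqref{cacc}. The current obtained by pushing forward by $\zeta$ is closed. So $\zeta$ has an integer degree $\ell$:
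\begin{equation}\label{degree}
\int g(\zeta)\,\omega(\zeta)=\ell\int_{\Delta_\rho}g\,dA ,
\end{equation}
where $dA$ is Lebesgue measure. By \eqref{energy}, $\ell$ is bounded independently of $\phi$. In the same way $(t,u')$, doubled in the attached case, is a cycle, and $t$ has a degree.

\begin{lem}\label{positive}
The degrees of $\zeta$ and of $t$ are at least $1$. The indices of pairwise disjoint pieces satisfy $\sum m_j\le8K_0/\pi$.
\end{lem}

\begin{proof}
Consider $\hat f=(\hat\zeta,\hat w)=(\zeta/s,w/s^m)$ over $\{1/4<|\hat\zeta|<4\}$. It is bounded, $\int|d\hat f|^2\lesssim1$ and $|\dbar\hat f|\lesssim s|d\hat f|$. If $\ell\le0$, then \eqref{degree} gives $\int|d\hat\zeta|^2\le2\int|\dbar\hat\zeta|^2\lesssim s^2$. By \eqref{cacc}, $\int|d\hat f|^2\lesssim s^2$ over $\{1/2<|\hat\zeta|<2\}$. This contradicts Lemma \ref{lower} when $s$ is a small value of $|\zeta|$.

The same proof applies to $(t,u')$, because $|\dbar u|\lesssim|t|^m|du|$. Hence $z$ has degree at least $m$ on a free piece and on the double of an attached one. So the piece contributes at least $\pi ms^2/2$ to $\int_{|u|<2s}|du|^2\le4K_0s^2$.
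\end{proof}

Among all partitions of the sets $S(r)$ into finitely many pieces, choose one for which \emph{the sum of the indices is maximal}. In the rest of \S4 and in \S5, $\Sigma$ is a piece of this partition.

\subsection{The leading term}

Let $\phi$ be an admissible polynomial. Its \emph{order of contact} with $\Sigma$ is
\[
\mu=\sup\{\nu:\ w=O(|\zeta|^\nu)\text{ as }\zeta\to0\}\in[m,\infty].
\]

\begin{lem}\label{lead}
Suppose that $\mu<\infty$. Then $\mu$ is rational. There are $\delta>0$ and a finite set $E\subset\cc^{n-1}$ such that $\operatorname{dist}(w\zeta^{-\mu},E)=O(|\zeta|^\delta)$, for every determination of $\zeta^\mu$.
\end{lem}

\begin{proof}
Choose $\kappa\in(0,1/2)$ with $\kappa\le\lceil k\mu\rceil-k\mu$ for all $k\le\ell$ such that $k\mu\notin\mathbb Z$. Then choose $\nu\in[m,\mu]$ such that $w=O(|\zeta|^\nu)$, $\ell(\mu-\nu)\le\kappa/8$, and $k\nu>\lceil k\mu\rceil-1$ for $1\le k\le\ell$. For small $s$ put $\hat f=(\hat\zeta,\hat w)=(\zeta/s,w/s^\nu)$. Over any fixed annulus in the $\hat\zeta$-plane, \eqref{key}, \eqref{energy} and \eqref{cacc} give
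\begin{equation}\label{scaled}
|\hat f|\lesssim1,\qquad|\dbar\hat f|\lesssim s|d\hat f|,\qquad\int|d\hat f|^2\lesssim1 .
\end{equation}

\emph{Step 1. Power sums.} Let $g$ be one component of $w$. For $1\le k\le\ell$, let $p_k$ be the sum of the values of $g^k$ over the fibres of $\zeta$, each point taken with the sign of $\omega(\zeta)$. This function is defined almost everywhere. By Stokes' theorem, $\dbar p_k$ is, up to a constant factor, the push-forward of the measure $g^{k-1}dg\wedge d\zeta$. By \eqref{scaled}, both $p_k$ and $\dbar p_k$ have mass $O(s^{k\nu+2})$ on $A_s=\{s/4<|\zeta|<4s\}$.

Put $j=\lceil k\mu\rceil$, $\beta=k\nu-j\in(-1,0]$ and $q_k=\zeta^{-j}p_k$. Then $q_k$ and $\dbar q_k$ have mass $O(s^{\beta+2})=o(s)$ on $A_s$. A cut-off argument shows that the distribution $\dbar q_k$ has no part supported at $0$. So near $0$ the function $q_k$ is the Cauchy transform of this measure plus a holomorphic function. Hence, for some constant $a$, the mean of $|q_k-a|$ over $A_s$ is
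\[
\lesssim s+\int\min\big(|\xi|^{-1},s|\xi|^{-2}\big)\,d|\dbar q_k|(\xi)\lesssim s^{\beta+1}|\log s| .
\]
Put $a_k=a$ if $k\mu$ is an integer, and $a_k=0$ otherwise. By the choice of $\kappa$,
\begin{equation}\label{mean}
s^{-2}\int_{A_s}|p_k-a_k\zeta^{k\mu}|\,dA\lesssim s^{k\nu+\kappa}.
\end{equation}

\emph{Step 2. An approximate equation.} Let $G(\zeta,\cdot)$ be the monic polynomial of degree $\ell$ whose roots have the power sums $a_k\zeta^{k\mu}$, $1\le k\le\ell$. By Newton's identities,
\[
G(\zeta,g)=g^\ell+\sum_{k=1}^\ell b_k\zeta^{k\mu}g^{\ell-k},\qquad b_k=0\ \text{ if }k\mu\notin\mathbb Z .
\]
The function $\hat G=s^{-\ell\nu}G(\zeta,g)$ is a holomorphic polynomial in $\hat f$ with bounded coefficients.

Almost every fibre of $\zeta$ is finite and regular, with $\ell+n_-$ positive and $n_-$ negative points. If $n_-=0$, Newton's identities give
\[
|\hat G|\lesssim\sum_ks^{-k\nu}|p_k-a_k\zeta^{k\mu}|
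\]
at each of its $\ell$ points. Otherwise the fibre has at most $(\ell+2)n_-$ points. The integral of $n_-$ in the variable $\hat\zeta$ is at most $\int|\dbar\hat\zeta|^2\lesssim s^2$. As $\hat G$ is bounded, the area formula and \eqref{mean} give $\int|\hat G|^2|\omega(\hat\zeta)|\lesssim s^\kappa$ over $A_s$. By \eqref{scaled}, also $\int|\hat G|^2|d\hat\zeta|^2\lesssim s^\kappa$.

\emph{Step 3. A pointwise bound.} Apply \eqref{cacc} to $\hat G$ and to $\hat G\hat w$. Their $\dbar$ is $O(s|d\hat f|)$. Since $\hat G\,d\hat w=d(\hat G\hat w)-\hat w\,d\hat G$, we get
\[
\int_{1/2<|\hat\zeta|<2}|\hat G|^2|d\hat f|^2\lesssim s^\kappa .
\]
The polynomial $\hat G$ is uniformly Lipschitz. At a point with $|\hat\zeta|=1$, apply Lemma \ref{lower} to a ball whose radius is a small multiple of $|\hat G|$. This gives $|\hat G|^4\lesssim s^\kappa$. Thus $G(\zeta,g)=O(|\zeta|^{\ell\mu+\kappa/8})$.

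Consequently $g\zeta^{-\mu}$ is within $O(|\zeta|^{\kappa/(8\ell)})$ of a root of $G(1,\cdot)$. Let $E$ be the product of these sets of roots over the components of $w$. If $\mu$ were irrational, then $E=\{0\}$, contrary to the definition of $\mu$.
\end{proof}

\begin{lem}\label{integer}
If $\mu<\infty$, then $\mu$ is an integer and $w=c\zeta^\mu+O(|\zeta|^{\mu+\delta})$ on $\Sigma$ for one vector $c\ne0$. If $\Sigma$ is attached, then $c$ is real.
\end{lem}

\begin{proof}
Write $\mu=p/q$ in lowest terms. We may assume that $E$ is invariant under the $q$-th roots of unity. For small $\zeta$, the orbit in $E$ that is close to $w\zeta^{-\mu}$ is a locally constant function on $\Sigma$. Those level sets that accumulate at $0$ are pieces of index $m$. By maximality there is only one. Let $c$ be a point of its orbit. Then $c\ne0$ by the definition of $\mu$.

The vectors $c\tau^p$ with $\tau^q=\zeta$ are distinct. So there is a unique function $\tau$ on $\Sigma$ with
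\begin{equation}\label{tau}
\zeta=\tau^q,\qquad w=c\tau^p+O(|\zeta|^{\mu+\delta}),
\end{equation}
and it is continuous.

Suppose that $\Sigma$ is attached. Take real cluster points of $(\zeta,w)$ tending to $0$, along which the corresponding values of $\tau/|\tau|$ converge to some $\lambda$. Then $\lambda^q=\pm1$ and $c\lambda^p$ is real. Replace $\tau$ by $\tau/\lambda$ and $c$ by $c\lambda^p$. Now $c$ is real, and \eqref{tau} holds with $\zeta=\pm\tau^q$. At a real cluster point, $\bar\tau$ satisfies the same conditions as $\tau$. So $\tau$ is real there.

In both the attached and the free case, put $t'=\tau\,(t/\zeta)^{1/q}$, using the root close to $1$. Then $z=\pm t'^{\,mq}$, and $t'$ is real at all cluster points. So $\Sigma$ is a piece of index $mq$. Maximality forces $q=1$. Then $\lambda=\pm1$, so in the attached case the original $c$ is real.
\end{proof}

\begin{prop}\label{formal}
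There is a formal series $\sum_{j\ge m}c_j\zeta^j$ with $c_j\in\cc^{n-1}$ and $|c_m|\le1$, real if $\Sigma$ is attached, with the following property. Put
\[
\psi_N=\sum_{j<N}c_j\zeta^j,\qquad\phi_N=(e\zeta^m,\psi_N).
\]
Then for every $N\ge m$ the $\phi_N$-coordinates on $\Sigma$ satisfy $w=O(|\zeta|^N)$.
\end{prop}

\begin{proof}
Start with $\psi=0$. If the order of contact $\mu$ is finite, add to $\psi$ the term $c\zeta^\mu$ of Lemma \ref{integer}. If $\mu=m$, then $|c|\le1$ because $|u'|\le|t|^m$. So the new polynomial is admissible on a small disc. By Lemma \ref{chart}(iii) its order of contact is greater than $\mu$. Repeat this step. If the order becomes infinite, take all further coefficients to be zero.
\end{proof}

\section{Convergence}

In this section the constants depend on $J$, $m$ and $K_0$, but \emph{not on $N$ or on the radii}. All radii are small enough for the piece to be defined. We say that $\mathcal P(N,r)$ holds if
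\begin{itemize}
\item[(a)] $|\psi_N'|\le(2-1/N)\,m|\zeta|^{m-1}$ on $\Delta_r$;
\item[(b)] the $\phi_N$-coordinates on $\Sigma$ satisfy $|w|\le N^{-4}|\zeta|^m$ wherever $|\zeta|<r$.
\end{itemize}

\begin{prop}\label{step}
There are $N_0>m$ and $r_1>0$ such that for $N\ge N_0$ and $r\le r_1$ the property $\mathcal P(N,r)$ implies $\mathcal P(2N,r')$, where
\[
r'=r(1-N^{-1})(1-N^{-1/2}).
\]
Moreover $|\psi_{2N}-\psi_N|\le N^{-2}$ on $\Delta_{r'}$.
\end{prop}

\begin{proof}
Put $P=\psi_{2N}-\psi_N$ and
\[
h(\rho)=\rho^{-m}\Big(\sum_{N\le j<2N}|c_j|^2\rho^{2j}\Big)^{1/2}.
\]
This is a continuous non-decreasing function with $h(0)=0$. In Steps 1--3 we show that, for $\rho\le r(1-1/N)$,
\begin{equation}\label{boot}
h(\rho)\le N^{-3}\quad\Longrightarrow\quad h(\rho)\lesssim N^{-4}.
\end{equation}

\emph{Step 1. Normalization.} Assume that $h=h(\rho)\le N^{-3}$. On $\Delta_\rho$ we have
\begin{equation}\label{Psmall}
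|P|\le N^{-5/2}|\zeta|^m,\qquad|P'|\le2N^{-3/2}|\zeta|^{m-1}.
\end{equation}
So for large $N$ condition (a) holds for $\psi_{2N}$ on $\Delta_\rho$. Let $(\zeta,w)$ be the cycle given by the $\phi_{2N}$-coordinates over $\Delta_\rho^*$. By \eqref{Psmall}, Lemma \ref{chart}(iii) applies at all its points, so we can use (b).

Now divide $\zeta$ by $\rho$, and divide $w$ and $P$ by $\rho^m$, keeping the same notation. Then $|\zeta|<1$, $P=\sum c_j\zeta^j$ and $\sum|c_j|^2=h^2$. Put $\eps=N^{-2}$. Lemma \ref{chart}(iii) and (b) give
\begin{equation}\label{near}
|w+P(\zeta)|\lesssim N^{-4}|\zeta|^m+\rho P^*(\zeta),\qquad|w|\le\eps|\zeta|^m .
\end{equation}
In the attached case $P$ is real, so this holds on the conjugate copy too. The estimates \eqref{key} and \eqref{energy} become
\[
|\zeta|^{m-1}|\dbar\zeta|+|\dbar w|\lesssim\rho|w|\Lambda,\qquad\int\Lambda^2\lesssim1 .
\]

The map $v=w\zeta^{-2N}$ is bounded by Proposition \ref{formal}, although we have no uniform bound yet. We have $dw=\zeta^{2N}dv+2Nw\,d\zeta/\zeta$ and $N\eps\le1$. Therefore
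\begin{equation}\label{vineq}
|\dbar\zeta|\lesssim\rho\eps|\zeta|\Lambda,\qquad|\dbar v|\lesssim\rho|v|\Lambda,\qquad|v|\Lambda\lesssim|v||d\zeta|+\eps|dv| .
\end{equation}
In particular $\int|\dbar\zeta|^2\lesssim\eps^2$. So by \eqref{degree}, for $g\ge0$,
\begin{equation}\label{push}
\int g(\zeta)|d\zeta|^2\lesssim\int_\Delta g\,dA+\eps^2\sup g .
\end{equation}

Let $\mathcal A=\{1-2/N\le|\zeta|<1\}$, and put
\[
I=\int|v|^2|d\zeta|^2,\qquad B=N\int_{\mathcal A}|v|^2|d\zeta|^2,\qquad D=\int_{|\zeta|<1-1/N}|dv|^2 .
\]
Both $I$ and $B$ are finite. We have $\sup|P|\le\sqrt N\,h$. By the Hardy--Littlewood maximal theorem for $H^2$ \cite[Theorem 1.9]{Du}, the mean of $(P^*)^2$ on every circle $|\zeta|=s\le1$ is $\lesssim h^2$. So \eqref{push} gives
\begin{equation}\label{max}
N\int_{\mathcal A}|d\zeta|^2\lesssim1,\qquad N\int_{\mathcal A}(P^*)^2|d\zeta|^2\lesssim h^2 .
\end{equation}
Since $|\zeta|^{-2N}\lesssim1$ on $\mathcal A$, it follows from \eqref{near} that
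\begin{equation}\label{Bbound}
B\lesssim(h+N^{-4})^2 .
\end{equation}

\emph{Step 2. The weighted estimate.} We claim that, for small $r_1$,
\begin{equation}\label{carleman}
I\lesssim B,\qquad D\lesssim NB .
\end{equation}
By \eqref{energy}, the integrals of $|d\zeta/\zeta|^2$ over dyadic annuli are bounded. So there are logarithmic cut-off functions $\chi_k(|\zeta|)$ which vanish near $0$, tend to $1$, and satisfy $\int|d\chi_k|^2\to0$. Apply \eqref{cacc} to $v$, using $\chi_k$ times a cut-off function which drops from $1$ to $0$ within $\{1-1/N<|\zeta|<1\}$. Use \eqref{vineq}, absorb the term containing $\eps^2|dv|^2$, and let $k\to\infty$. We get
\begin{equation}\label{Dbound}
D\lesssim I+NB<\infty .
\end{equation}
Using the $\chi_k$ again, we see that Stokes' theorem applies to the forms below, although they do not vanish near $\zeta=0$.

Mollify the positive part of $(1-\frac3{2N})^2-|\zeta|^2$ at the scale $1/(4N)$. We obtain a smooth function $\eta\ge0$ supported in $\{|\zeta|<1-1/N\}$, with
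\[
\eta+|\nabla\eta|\lesssim1,\qquad|\nabla^2\eta|\lesssim N,\qquad\eta_{\zeta\bar\zeta}=-1\ \text{ for }|\zeta|\le1-2/N .
\]
With a dot denoting the bilinear product, we have the identity of forms
\begin{multline*}
d\big(\eta\,\bar v\cdot dv+\eta_{\bar\zeta}|v|^2d\bar\zeta\big)=2i\,\eta\,\omega(v)-2i\,\eta_{\zeta\bar\zeta}|v|^2\omega(\zeta)\\
+\eta_\zeta\,\bar v\cdot d\zeta\wedge dv+\eta_{\bar\zeta}\,v\cdot d\bar v\wedge d\bar\zeta .
\end{multline*}
Integrate it, and use $\omega(v)\ge-|\dbar v|^2$ and $\omega(\zeta)=|d\zeta|^2-2|\dbar\zeta|^2$. This gives
\[
I\lesssim B+\int_{|\zeta|<1-1/N}\Big(|\dbar v|^2+|v|^2|\dbar\zeta|^2+|v||d\zeta||\dbar v|+|v||\dbar\zeta||dv|\Big).
\]
By \eqref{vineq} the integral is $\lesssim\rho(I+\eps D)$. By \eqref{Dbound}, $\eps D\lesssim I+B$. So $I\lesssim B+\rho I$, and \eqref{carleman} follows.

\emph{Step 3. The estimate of $P$.} Consider the polynomial
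\[
R(\zeta)=\sum_{N\le j<2N}\bar c_j\zeta^{2N-1-j}.
\]
The sum of the squared norms of its coefficients is $h^2$, and $\sup|R|\le\sqrt N\,h$. So by \eqref{push},
\begin{equation}\label{Rbound}
\int|R|^2|d\zeta|^2+N\int_{\mathcal A}|R|^2|d\zeta|^2\lesssim h^2 .
\end{equation}
Let $\chi(|\zeta|)$ equal $1$ for $|\zeta|\le1-2/N$ and $0$ for $|\zeta|\ge1-1/N$, with $|\chi'|\lesssim N$. Apply Stokes' theorem to $\chi\,v\cdot R\,d\zeta$. By \eqref{vineq}, \eqref{carleman} and \eqref{Rbound},
\begin{align*}
\Big|\int\chi_{\bar\zeta}\;v\cdot R\;\omega(\zeta)\Big|
&\lesssim\int_{|\zeta|<1-1/N}|R|\big(|d\zeta||\dbar v|+|\dbar\zeta||dv|\big)\\
&\lesssim\rho h\sqrt{I+\eps^2D}+\sqrt N\,h\,\eps\sqrt D\ \lesssim\ (\rho+N^{-1})\,h\sqrt B .
\end{align*}
On the left, replace $v$ by $-P\zeta^{-2N}$. By \eqref{near}, \eqref{max} and \eqref{Rbound}, the error is $\lesssim(N^{-4}+\rho h)h$.

The resulting integral can be computed exactly. We have $\chi_{\bar\zeta}=\chi'(|\zeta|)\,\zeta/(2|\zeta|)$, and the mean of
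\[
\zeta^{1-2N}P\cdot R=\sum_{j,k}c_j\cdot\bar c_k\,\zeta^{j-k}
\]
on every circle centered at $0$ is $h^2$. By \eqref{degree}, the integral equals $\pi\ell h^2$. Since $\ell\ge1$, we conclude from \eqref{Bbound} that
\[
h^2\lesssim(\rho+N^{-1})\,h\,(h+N^{-4})+N^{-4}h .
\]
For small $r_1$ and large $N_0$ this proves \eqref{boot}.

\emph{Step 4. Pointwise decay.} For large $N$, continuity and \eqref{boot} show that $h(\rho)<N^{-3}$ on the whole interval $\rho\le r(1-1/N)$. So all the preceding estimates hold for $\rho=r(1-1/N)$. In particular we have (a) for $\psi_{2N}$, the bound on $\psi_{2N}-\psi_N$, and $I+D\lesssim1$.

In the normalized variables take a point with $s=|\zeta|\le1-N^{-1/2}$ and $\theta=|w|/s^m>0$. By \eqref{near}, $\theta\le N^{-2}$. Apply Lemma \ref{lower} to the cycle $(\zeta/s,w/s^m)$ and the ball of radius $\theta/2$ around this point. On that ball $|w|\ge\theta s^m/2$ and $s/2\le|\zeta|\le s(1+N^{-2})<1-1/N$. Using \eqref{vineq}, we obtain
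\[
\theta^4\lesssim s^{-4m}\int_{\rm ball}|\zeta|^{4N}|v|^2\Lambda^2\lesssim s^{4N-4m}(I+D)\lesssim \exp(-\sqrt N).
\]
Thus $\theta\le(2N)^{-4}$ for large $N$. This is (b) for $2N$ and $r'$.
\end{proof}

\begin{prop}\label{converge}
The series of Proposition \ref{formal} converges near $0$ to a map $\psi$. The map $\phi=(e\zeta^m,\psi)$ is admissible on a small disc, and in the $\phi$-coordinates $w\equiv0$ on $\Sigma$ near $0$.
\end{prop}

\begin{proof}
Since $N_0>m$ and $|c_m|\le1$, Proposition \ref{formal} gives $\mathcal P(N_0,r)$ for some $r\in(0,r_1]$. Apply Proposition \ref{step} successively with $N=2^kN_0$. The product of the factors $(1-N^{-1})(1-N^{-1/2})$ is positive, so the radii decrease to some $r_\infty>0$. Along this sequence the $\psi_N$ converge uniformly on $\Delta_{r_\infty}$. The limit $\psi$ has the given Taylor series, and $\phi$ is admissible by (a). At a point of $\Sigma$ with $|t|<r_\infty/2$, the $w$-components of the $\phi_N$-coordinates tend to $0$ by (b). By Lemma \ref{chart}(iii), $w=0$ in the $\phi$-coordinates.
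\end{proof}

\section{Boundary Structure and Reflection}

\subsection{Proof of Theorem \ref{T2}}\label{pfT2}

It suffices to consider one piece $\Sigma$ of the maximal partition. Let $F=F_\phi$, with $\phi$ from Proposition \ref{converge}. Then $u=F\circ\zeta$ over a small disc $\Delta_r^*$. By \eqref{key} the function $\zeta$ is holomorphic, hence open. Its image misses $F^{-1}(W)$. Since $u$ is proper, the cluster set of $\zeta$ lies in $F^{-1}(W)$.

If $\Sigma$ is free, then $\zeta$ is proper, hence onto $\Delta_r^*$. This is case (i).

Let $\Sigma$ be attached. The cluster set of $\zeta$ is real and accumulates at $0$. By analyticity $F((-r,r))\subset W$. The image of $\zeta$ is therefore open and closed in $\Delta_r\setminus\rr$, so it consists of one or both half-discs. We list $F(\zeta)$ for the upper half-disc and $F(-\zeta)$ for the lower one. It remains to show that $F^{-1}(W)\subset\rr$ near $0$.

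By \eqref{CK1}, a real admissible map $\phi_0$ with first component $e\zeta^{m_0}$ satisfies
\begin{equation}\label{sector}
|\im F_{\phi_0}(\zeta)|\asymp|\im(F_{\phi_0})_1(\zeta)|\asymp|\zeta|^{m_0-1}|\im\zeta|
\end{equation}
for small $\zeta$ in a thin double sector around $\rr$. Suppose that $F(\zeta_k)\in W$ for non-real $\zeta_k\to0$, and that $\zeta_k/|\zeta_k|\to\lambda$. Then $\lambda^m$ is real. The integers $j$ with $\lambda^j\in\rr$ form a group $q\mathbb Z$, and $q>1$ by \eqref{sector}.

Suppose that $\psi$ has a term $c\zeta^p$ with $c\neq0$ and $q\nmid p$, and take the first one. Write the preceding part of $\phi$ as $\phi_0(\zeta^q)$. By uniqueness in Lemma \ref{CK} and by \eqref{CK2},
\[
F(\zeta)=F_{\phi_0}(\zeta^q)+(0,c\zeta^p)+O(|\zeta|^{p+1}).
\]
The first component of this identity, together with \eqref{sector}, gives $\im F_{\phi_0}(\zeta_k^q)=O(|\zeta_k|^{p+1})$. Hence $\im(c\zeta_k^p)=O(|\zeta_k|^{p+1})$. So $\lambda^p$ is real, a contradiction.

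Thus $\phi(\zeta)=\phi_0(\zeta^q)$ and $F(\zeta)=F_{\phi_0}(\zeta^q)$ for some real $\phi_0$. By analyticity $F_{\phi_0}$ maps a real interval around $0$ into $W$. So $F$ maps the rays $\arg\zeta=\pm\pi/q$ into $W$. But one of them lies in the image of $\zeta$, which is impossible. After decreasing $r$ and rescaling, we are in case (ii). \qed

\subsection{Proof of Theorem \ref{T1} and the corollaries}

For $p\in\overline C\cap W$ let $\hat C_p$ be the germ at $p$ of $\bigcup_jF_j(\Delta)$. For the other points of $W$ let $\hat C_p$ be empty. By (U), $\hat C_p$ is the smallest germ of a $J$-complex curve that contains the germ of $C$.

Let $p'\in W$ be close to $p$. By Theorem \ref{T2}, every point of $F_j^{-1}(p')$ lies in $\overline{D_j}$. So by (U) the germ of $\bigcup_jF_j(\Delta)$ at $p'$ has the same minimality property, and it equals $\hat C_{p'}$. Hence the germs $\hat C_p$ form a section over $W$ of the sheaf of germs of subsets of $X$. A section over a closed subset of a paracompact space extends to a neighborhood. After shrinking this neighborhood $V$, we obtain a $J$-complex curve $\hat C$ in $V$ containing $C\cap V$.

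Let $C^-$ be the image of those components of the normalization of $\hat C\setminus W$ that are not mapped into $C$. Then $(C\cap V)\cup C^-=\hat C\setminus W$. This set is dense in $\hat C$, which proves Theorem \ref{T1}. \qed

\medskip
Under the assumption of Corollary \ref{C2} only case (i) occurs, so that corollary follows.

For Corollary \ref{C1}, factor $F_j=G\circ h$ as in \S\ref{local}. In case (i) we may replace $F_j$ by $G$. In case (ii), $G^{-1}(W)$ is a germ of a real analytic curve, so it has at least two half-branches. Its preimage under $h$ has exactly two, so $h$ has degree one. Thus all the $F_j$ may be taken injective. After repetitions are removed, they are charts that fill the punctures and attach a boundary to the normalization of $C$. The resulting surface maps properly onto $\overline C$, so it is compact. \qed

\begin{rema}\label{R1}
Theorem \ref{T2} contains \cite[Theorem 1]{IS}. Let $u$ be non-constant and $J$-holomorphic on $\Delta^+$, continuous up to $(-1,1)$, and let it map this interval into $W$. Put $p=u(0)$. The set $u^{-1}(p)$ is discrete in $\Delta^+$. It contains no interval, by the Rad\'o theorem \cite[Proposition B]{GR} applied to the extension of $u$ by a constant. So some cross-cut of $\Delta^+$ around $0$ avoids $u^{-1}(p)$, end points included. The restriction of $u$ to the region cut off defines a curve in $B\setminus W$, for a small ball $B$ around $p$. Hence near $0$ we have $u=F_j\circ h$, with $F_j$ injective and $h$ holomorphic, continuous up to the real axis and real there. The classical Schwarz principle extends $h$, and therefore $u$.
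\end{rema}

\section{Examples}

We prove Theorem \ref{T3}.

\subsection{Smooth data}

Let $Q=\{0\}\cup\bigcup_{k\ge1}[2^{-2k-1},2^{-2k}]$. Choose smooth real functions $a$ and $b$ on $\rr$ such that $a$ has support $Q$ and $b$ has zero set $Q$. The function
\[
g(z)=\frac1{2\pi i}\int\frac{a(s)\,ds}{s-z}
\]
is holomorphic on $\cc\setminus Q$. It is continuous up to $\rr$ from both sides, with boundary values $\pm a/2+i\eta$, where $\eta$ is real and smooth. The surface
\[
W=\{(z,w):\ \im z=0,\ \im w=\eta(\re z)+b(\re z)\}
\]
is smooth and totally real. The graph $C$ of $g$ over $\cc\setminus Q$ is disjoint from $W$ and closed in $\cc^2\setminus W$. It has one boundary component over each interval of $Q$, and these accumulate at $(0,i\eta(0))$.

If $C$ continued to a neighborhood of this point, then $g$ would satisfy a Weierstrass equation there. It would then continue from both sides through all but finitely many points of $Q$ near $0$. So $a$ would be real analytic at these points. This is false at the end points of the intervals, which proves (i).

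\subsection{Dependence of the neighborhood on the curve}

Let $J$ be the structure on $\cc^3$ whose $(1,0)$-forms are spanned by
\[
dz,\qquad dw_1,\qquad dw_2-i\bar w_1\,d\bar z .
\]
Their restrictions to $\rr^3$ are independent over $\cc$, so $\rr^3$ is totally real. Put $a_1=1$ and $a_2=\sqrt2$. For $\im z>0$, $z\ne i,2i$, define
\[
w_1=\sum_{k=1}^2\frac{2a_kz}{z^2+k^2},\qquad
w_2=2i\sum_{k=1}^2a_k\big(\log|z^2+k^2|-2\log(z+ik)\big).
\]
Then $\partial w_2/\partial\bar z=i\bar w_1$, and $w_1,w_2$ are real for real $z$. So the graph $C$ is a $J$-complex curve in $\cc^3\setminus\rr^3$.

Continue this graph along a fixed loop which enters the lower half-plane and encircles only the point $-ik$ among the four poles. Then $w_2$ increases by $8\pi a_k$. Start from $0$; add $1$ when the current value is at most $2$, and subtract $\sqrt2$ otherwise. This produces infinitely many distinct numbers in $[0,3]$. Following the corresponding loops, we reach infinitely many distinct sheets over one disc in the $z$-plane, without leaving a fixed compact set. Let $B$ be a ball containing that set in its interior. By (U), a curve in $B$ containing $C\cap B$ would contain all these sheets. It would have infinite area in a compact subset, which is impossible.

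Finally, the dilations $(z,w_1,w_2)\mapsto(sz,sw_1,s^2w_2)$, $s>0$, preserve $J$ and $\rr^3$. For small $s$ they move $B$ into any given neighborhood $V$ of $0$. The dilated curve does not continue to $V$. This proves (ii). \qed

\section{Open Questions}

\noindent{\bf 1.} The example in Theorem \ref{T3}(ii) has complex dimension three. Can $V$ be chosen independently of $C$ in complex dimension two?

\medskip\noindent{\bf 2.} Suppose that $J$ and $W$ are only smooth. Is $C$ a finite union of smooth half-discs and punctured discs near each point of a dense open subset of $\overline C\cap W$?

\end{document}
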